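\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Hilb}[2]{\mathbf{Hilb}_{#1}^{#2}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Radius and intersection patterns of Hilbert schemes]{Radius and Intersection Patterns of Hilbert schemes via truncated cones}
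\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 13D40, 13P10}
\keywords{Hilbert scheme, incidence graph, radius, lex-point, distraction, Clements-Lindstr\"om ring}

\begin{abstract}
We study how the irreducible components of a Hilbert scheme of projective space meet one another, by means of cones truncated at the vertex. There are two main results.

The first concerns the radius of the incidence graph of the components, which is at most $d+1$ for subschemes of dimension $d$ by a theorem of Reeves. Under explicit growth conditions on the lower coefficients of the Hilbert polynomial, we halve this bound and determine the radius up to one. For every even $d$ we obtain Hilbert schemes of radius exactly $d/2+1$.

The second is a global form of Murphy's law. In characteristic zero, every finite simplicial complex is the intersection pattern of a set of components of a Hilbert scheme of curves.

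We also show that, over Clements-Lindstr\"om rings, the radius is unbounded already for points and a non-trivial lex-point is never smooth.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\kk$ and a non-empty Hilbert scheme $\HH=\Hilb{\PP^n}{p(z)}$, where $p(z)$ has degree $d<n$. The \emph{incidence graph} of $\HH$ has a vertex for each irreducible component, and an edge for each pair of components that meet. Its radius $\rad(\HH)$ is the least $\rho$ such that some vertex is within distance $\rho$ of all the others.

Three classical theorems describe this graph. It is connected \cite{Har}. The lex-point is smooth, so it lies on a single component $L$ \cite{RS}. Every component is within distance $d+1$ of $L$, so $\rad(\HH)\leq d+1$ \cite{Ree,Par}. Bertone, Cioffi, Orth and Seiler \cite{BCOS} found that the second theorem can fail over Macaulay-Lex quotient rings. Their examples lead us to ask how far the lex-point controls the position of the other components, over a quotient ring and over the polynomial ring itself.

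What is known beyond these theorems is mainly due to Ramkumar. He gave the first Hilbert scheme of radius two \cite{Ram20}. Recently he found such examples for curves, and showed that the Hilbert schemes of certain $d$-dimensional cones have radius between $\lceil (d+1)/2\rceil$ and $d+1$ \cite[Theorems G and H]{Ram26}. He asks whether Reeves' bound is attained in every dimension. We know of no earlier improvement of that bound, and of no computed radius larger than two.

We first give a formula for the distance of any component from $L$ (Theorem \ref{th:distance}). For instance, a component containing a $d$-dimensional variety that lies in no $\PP^{d+1}$ is at distance exactly $d$. Let $\eps\leq d+1$ be the largest distance of a component from $L$.

Our first main result (Theorem \ref{th:radius}) shows that, for sufficiently positive Hilbert polynomials, $L$ lies at one end of the graph and the centre is half way to the other end. Let $a_d,\dots,a_0$ be the Gotzmann coefficients of $p(z)$, and assume that $a_i\geq (a_{i+1}+\dots+a_d)^{n-i}$ for all $i<d/2$. Then
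\[
\lceil \eps/2\rceil\ \leq\ \rad(\HH)\ \leq\ \lfloor \eps/2\rfloor+1\ \leq\ \lceil d/2\rceil+1,
\]
and the diameter is $\eps$ or $\eps+1$. This gives Hilbert schemes of radius exactly $d/2+1$ for every even $d$, so every positive integer is a radius (Corollary \ref{cor:exact} and Example \ref{ex:exact}). The proof lifts chains of components from a hyperplane section without making them longer. The tool for this is the \emph{truncated cone} of Section \ref{sec:cones}.

With no growth condition, we prove that $\rad(\HH)\leq 4+\log_2\log_2 a_0$ whenever $a_0\geq 2$ (Theorem \ref{th:loglog}). Together, the two bounds leave only an explicit finite range of $a_0$ in which Reeves' bound could be attained for $d\geq2$ (Corollary \ref{cor:range}). We do not settle Ramkumar's question inside that range.

Our second main result (Theorem \ref{th:murphy}) says that the intersections of components obey no general restriction. In characteristic zero, for every finite simplicial complex there are components $Z_v$ of a Hilbert scheme of curves, one for each vertex, such that $\bigcap_{v\in S}Z_v\neq\emptyset$ exactly when $S$ is a face. In particular, every finite graph is an induced subgraph of an incidence graph. This does not follow from Murphy's law for singularities \cite{Vak}, which is local and cannot prevent two components from meeting somewhere else.

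In Section \ref{sec:CL} we return to the setting of \cite{BCOS}. Over Clements-Lindstr\"om rings the radius has no bound in terms of $d$. The closing remark of \cite{BCOS} notes the difficulty of finding a non-trivial smooth lex-point over these rings, and we prove that there is none.

\section{Preliminaries}\label{sec:prelim}

We write $R=\kk[x_0,\dots,x_n]$, with $x_0<\dots<x_n$. The characteristic is arbitrary except in Section \ref{sec:murphy}. Closed points of $\HH$ are identified with subschemes $Y\subset\PP^n$. We denote by $I_Y$ the saturated ideal of $Y$ and by $h_Y$ the Hilbert function of $R/I_Y$.

The group $G=\mathrm{GL}_{n+1}$ preserves every component of $\HH$. A point is \emph{Borel} if it is fixed by the group of invertible substitutions $x_j\mapsto\sum_{i\geq j}c_{ij}x_i$. Every non-empty closed subset stable under this group contains a Borel point. The ideal of a Borel point is monomial, and its associated primes have the form $(x_i,\dots,x_n)$ with $i\geq1$. In particular, $x_0$ divides none of its minimal generators.

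\subsection{Types and flags}
By \cite{Got} there is a unique expression
\[
p(z)=\sum_{s=1}^{r}\binom{z+e_s-s+1}{e_s},\qquad d=e_1\geq\dots\geq e_r\geq0,
\]
and $I_Y$ is $r$-regular for every $Y\in\HH$. Let $a_i$ be the number of indices $s$ with $e_s=i$. We call $(a_d,\dots,a_0)$ the \emph{type} of $p(z)$. The polynomial $p(z)-p(z-1)$ has type $(a_d,\dots,a_1)$. Two Hilbert polynomials, of types $(a_i)$ and $(a_i')$, differ by a polynomial of degree $<j$ if and only if $a_i=a_i'$ for all $i\geq j$. In that case the coefficient of $z^{j-1}$ in the difference is $(a_{j-1}-a'_{j-1})/(j-1)!$.

The following schemes are the residual flags of Skjelnes and Smith \cite{SS}. The definition makes sense over any field, and we allow leading zeros in the type.

\begin{definition}
The empty scheme is the \emph{flag} of empty type. A subscheme $W\subset\PP^n$ is a \emph{flag of type $(a_d,\dots,a_0)$} if it lies in a linear space $\Lambda$ of dimension $d+1$ and its ideal in $\Lambda$ is $f_d\cdot I_{W'}$, where $f_d$ is a non-zero form of degree $a_d$ on $\Lambda$ and $W'\subset\Lambda$ is a flag of type $(a_{d-1},\dots,a_0)$.
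\end{definition}

The homogeneous coordinate rings fit in an exact sequence
\[
0\longrightarrow \kk[W'](-a_d)\longrightarrow \kk[W]\longrightarrow \kk[\Lambda]/(f_d)\longrightarrow0.
\]
By induction, $h_W$ depends only on the type of $W$, which is also the type of its Hilbert polynomial. The same sequence gives
\begin{equation}\label{eq:depth}
\operatorname{depth}\kk[W]\geq j+1\qquad\text{if } a_i=0 \text{ for all } i<j.
\end{equation}
A flag is given by linear spaces $\Lambda_{d+1}\supset\dots\supset\Lambda_1$ and forms $f_i$ on $\Lambda_{i+1}$, up to scalars. These data form a projective $G$-variety with a single Borel-fixed point, namely $\Lambda_i=V(x_{i+1},\dots,x_n)$ and $f_i=x_{i+1}^{a_i}$. So the only Borel flag in $\HH$ is the \emph{lex-point}, with ideal
\[
(x_n,\dots,x_{d+2},\ x_{d+1}^{a_d+1},\ x_{d+1}^{a_d}x_d^{a_{d-1}+1},\ \dots,\ x_{d+1}^{a_d}\cdots x_2^{a_1+1},\ x_{d+1}^{a_d}\cdots x_2^{a_1}x_1^{a_0}).
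\]

\begin{definition}
For $0\leq j\leq d+1$, let $\FF_j\subseteq\HH$ be the set of schemes that contain a flag of type $(a_d,\dots,a_j,0,\dots,0)$. We put $\FF_j=\HH$ for $j>d+1$.
\end{definition}

The set $\FF_j$ is $G$-stable. It is closed, being the image of a projective scheme of nested pairs. We have $\FF_0\subseteq\dots\subseteq\FF_{d+1}=\HH$, and $\FF_0$ is the set of flags.

Write $Y\sim_j Y'$ if $Y$ and $Y'$ coincide outside a closed set of dimension $<j$. Suppose that $Y\sim_jW$ for a flag $W$. Replacing $f_i$ by $1$ for all $i<j$ gives a flag $W_j\sim_jY$. By \eqref{eq:depth} it has no associated point of dimension $<j$, so $W_j\subseteq Y$. Comparing Hilbert polynomials, we see that
\begin{equation}\label{eq:Fj}
Y\in\FF_j\iff Y\sim_j W\text{ for some flag }W.
\end{equation}
Moreover, $W_j$ is determined by $Y$. If $Y$ is Borel, then so is $W_j$.

\subsection{Distractions}
This construction goes back to Hartshorne \cite{Har}, and we use it in the form of \cite{BCR}. For $0\leq m\leq n$ and $s\geq0$, choose linear forms $l_{m,s}\in x_m+\langle x_0,\dots,x_{m-1}\rangle$. The associated \emph{distraction} is the $\kk$-linear map
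\[
\delta\colon R\to R,\qquad x^\alpha\mapsto\prod_{m}\prod_{s<\alpha_m}l_{m,s}.
\]
It is bijective, because $\delta(x^\alpha)$ has leading term $x^\alpha$. We have $l_{m,\alpha_m}\delta(x^\alpha)=\delta(x_mx^\alpha)$, and the forms $l_{m,\alpha_m}$ are a basis of $R_1$. Hence $\delta$ takes a monomial ideal to an ideal with the same Hilbert function.

\begin{definition}
For a Borel point $B$, let $D(B)\subseteq\HH$ be the closure of the set of schemes $g\delta(B)$, where $g\in G$ and $\delta$ is a distraction.
\end{definition}

Only finitely many of the $l_{m,s}$ affect $\delta(B)$, and they range over an affine space. So $D(B)$ is irreducible. It is $G$-stable and contains $B$.

Fix distinct $c_0,c_1,\ldots\in\kk$, and let $\delta_t$ be given by $l_{m,s}=x_m-tc_sx_0$ for $m\geq1$. Then $\delta_0(B)=B$, and $\delta_t(B)$ is \emph{reduced} for $t\neq0$. Indeed, $\delta_t$ commutes with intersections, $I_B$ is an intersection of ideals generated by powers of some of $x_1,\dots,x_n$, and $\delta_t$ takes each of these to a radical ideal.

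\section{The distance from the lex-component}\label{sec:distance}

We begin by showing that $\FF_{j+1}$ is a neighbourhood of $\FF_j$. This is closely related to the slicing criterion of \cite{Ram26}, which bounds distances from below by means of hyperplane sections. We use projections instead, together with Fogarty's idea of splitting off a divisor \cite{Fog}.

\begin{proposition}\label{prop:nbhd}
An irreducible closed subset of $\HH$ that meets $\FF_j$ is contained in $\FF_{j+1}$.
\end{proposition}

\begin{proof}
Let $A\supset\kk$ be a discrete valuation ring with residue field $\kk$ and fraction field $k$. Let $Y\subset\PP^n_A$ be flat, with special fibre $Y_0$ and generic fibre $Y_k$ of dimension $d<n$. Any two points of an irreducible variety lie on an irreducible curve. So by \eqref{eq:Fj} it is enough to prove the following: if $Y_0\sim_jW$ for a flag $W$, then $Y_k\sim_{j+1}U$ for a flag $U$ over $k$.

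We use induction on $d$. If $d\leq j$, take $U=\emptyset$. Assume $d>j$. Then $W$ has dimension $d$, so it lies in a linear space $\Lambda$ of dimension $d+1$, with ideal $f\cdot I_{W'}$. Project onto $\Lambda$ from a centre disjoint from $\Lambda\cup Y_0$. This gives a finite map $\pi\colon Y\to\Lambda_A$.

Let $\Sigma$ be the support of the cokernel of $\mathcal O_{\Lambda_A}\to\pi_*\mathcal O_Y$. Since $\pi$ is the identity on $W$, we have $\dim\Sigma_0<j$, and hence $\dim\Sigma_k<j$. The scheme-theoretic image $V$ of $\pi$ is flat over $A$, and $Y\to V$ is an isomorphism outside $\Sigma$. In particular, $V_0\sim_jW$.

Write the ideal of $V$ in the factorial ring $A[\Lambda]$ as $F\cdot I'$, where $F$ is the greatest common divisor of its elements. By flatness, $F$ has non-zero reduction $F_0$. Multiplication by $F$ embeds $A[\Lambda]/I'$ in $A[\Lambda]/FI'$, so $I'$ defines a flat family $V'$. Its fibres have dimension at most $d-1$. Comparing divisorial parts in $V_0\sim_jW$, we find that $F_0$ is a scalar multiple of $f$ and that $V'_0\sim_jW'$.

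By induction, $V'_k\sim_{j+1}U'$ for a flag $U'\subset\Lambda_k$. We may assume that the type of $U'$ vanishes in the positions $\leq j$, so that $U'\subseteq V'_k$. The ideal $F\cdot I_{U'}$ then defines a flag $U\subseteq V_k$ with $U\sim_{j+1}V_k$.

By \eqref{eq:depth}, $k[U]$ has depth at least $j+2$, while the affine cone over $\Sigma_k$ has dimension at most $j$. So the ideal of $\Sigma_k$ has grade at least $2$ on $k[U]$ \cite[Theorem 17.1]{Mat}. It follows that every section of $\mathcal O(1)$ on $U\setminus\Sigma_k$ is a linear form. Hence the map $\pi^{-1}\colon U\setminus\Sigma_k\to Y_k$ extends to a linear section $s\colon\Lambda_k\to\PP^n_k$ of the projection. Then $s(U)$ is a flag and $s(U)\sim_{j+1}Y_k$.
\end{proof}

The next two lemmas are a form of the descent to the lex-point used in \cite{Har,Ree}. We include proofs because we need to know that each step takes place inside a set $D(B)$.

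Say that $Y$ \emph{reaches} $Y'$ if some point in the closure of the $G$-orbit of $Y$ contains $Y'$. This relation is transitive, because Hilbert schemes of nested pairs are proper. If $\pi$ is a projection onto a linear space $\Lambda$, with centre disjoint from $Y\cup\Lambda$, then $Y$ reaches its scheme-theoretic image $\pi(Y)$. To see this, take the limit of $Y$ under the one-parameter subgroup that contracts the fibres of $\pi$ to $\Lambda$.

\begin{lemma}\label{lem:project}
Let $W$ be a flag of type $(a_d,\dots,a_{i+1},0,\dots,0)$, where $i\leq d$. Let $V$ be a reduced scheme of pure dimension $i$ and degree $e$, with no component contained in $W$. Then $W\cup V$ reaches a flag of type $(a_d,\dots,a_{i+1},e,0,\dots,0)$.
\end{lemma}

\begin{proof}
We use induction on $d-i$. If $d=i$, then $W=\emptyset$, and a general projection of $V$ to $\PP^{i+1}$ is a hypersurface of degree $e$.

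Let $d>i$, and let $W\subset\Lambda$ have ideal $f\cdot I_{W'}$. For a general projection $\pi$ onto $\Lambda$, the scheme $\pi(V)$ is reduced of degree $e$ and has no component in $W$. So $W\cup V$ reaches $W\cup\pi(V)$, whose ideal in $\Lambda$ is $f\cdot I_{W'\cup\pi(V)}$.

By induction, the $\mathrm{GL}(\Lambda)$-orbit closure of $W'\cup\pi(V)$ has a point $X$ containing a flag of type $(a_{d-1},\dots,a_{i+1},e,0,\dots,0)$. By properness, the orbit closure of the pair $([f],W'\cup\pi(V))$ has a point $([f'],X)$. The ideal $f'\cdot I_X$ defines a point of the orbit closure of $W\cup\pi(V)$ that contains a flag of the required type.
\end{proof}

\begin{lemma}\label{lem:descent}
If $B\in\FF_j$ is Borel and $1\leq j\leq d+1$, then $D(B)$ contains a Borel point of $\FF_{j-1}$.
\end{lemma}

\begin{proof}
Let $W\subseteq B$ be the Borel flag of type $(a_d,\dots,a_j,0,\dots,0)$. In the Hilbert scheme of $W$ we have $\FF_1=\FF_0$, so $\delta_1(W)$ is a flag by Proposition \ref{prop:nbhd}. The reduced scheme $\delta_1(B)$ contains $\delta_1(W)$. Comparing Hilbert polynomials, we see that its other components have dimension at most $j-1$, and that those of dimension $j-1$ have total degree $a_{j-1}$. By Lemma \ref{lem:project}, $D(B)$ meets $\FF_{j-1}$. The intersection is closed and $G$-stable, so it contains a Borel point.
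\end{proof}

\begin{theorem}\label{th:distance}
For every irreducible component $Z$ of $\HH$,
\[
\dist(Z,L)=\min\{j\mid Z\cap\FF_j\neq\emptyset\}.
\]
\end{theorem}

\begin{proof}
Call the right hand side $j(Z)$. We have $j(Z)=0$ if and only if $Z$ contains the lex-point, which by \cite{RS} means $Z=L$. If $Z'$ meets $Z$, then $j(Z')\leq j(Z)+1$ by Proposition \ref{prop:nbhd}. Hence $\dist(Z,L)\geq j(Z)$.

If $j(Z)\geq1$, choose a Borel point $B\in Z\cap\FF_{j(Z)}$. A component $Z'\supseteq D(B)$ meets $Z$, and $j(Z')<j(Z)$ by Lemma \ref{lem:descent}. The opposite inequality follows by induction.
\end{proof}

The second part of the following corollary is the mechanism behind \cite[Theorem H]{Ram26}.

\begin{corollary}\label{cor:far}
Let $Z$ be a component of $\HH$ and let $Y\in Z$.
\begin{enumerate}[label=(\roman*)]
\item If $Y$ is reduced, equidimensional and not contained in a $\PP^{d+1}$, then $\dist(Z,L)=d$.
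\item If the intersection of $Y$ with a general linear space of codimension $d$ is not smoothable, then $\dist(Z,L)=d+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $Z$ meets $\FF_d$ by Lemma \ref{lem:project}. Since $Y\notin\FF_d$, Proposition \ref{prop:nbhd} shows that $Z$ meets no $\FF_j$ with $j<d$.

In case (ii), suppose that $Y'\in Z\cap\FF_d$. Intersection with a general linear space $M$ of codimension $d$ defines a morphism to $\Hilb{M}{a_d}$ on an open subset of $Z$ containing $Y$ and $Y'$. The scheme $Y'\cap M$ lies on a line, so it belongs to the smoothable component and to no other. Hence $Y\cap M$ is smoothable, a contradiction.
\end{proof}

\section{Truncated cones and lifting of chains}\label{sec:cones}

Let $R'=\kk[x_1,\dots,x_n]$ be the coordinate ring of the hyperplane $\PP^{n-1}=V(x_0)$. For a homogeneous ideal $J\subseteq R'$, let $C(J)\subseteq\PP^n$ be the scheme defined by $JR$.

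\begin{definition}
For $Y\subset\PP^{n-1}$ and $s\geq0$, the \emph{cone} over $Y$ is $C(Y)=C(I_Y)$, and the \emph{truncated cone} is $C_s(Y)=C((I_Y)_{\geq s})$.
\end{definition}

When two families in $\PP^{n-1}$ have the same limit $Y$, the two families of cones usually have different limits, which differ at the vertex. The next lemma shows that, after adding enough isolated points, both specialise to $C_s(Y)$.

For an irreducible closed subset $\YY$ of a Hilbert scheme of $\PP^n$, let $\YY+N$ be the closure of the set of disjoint unions $X\sqcup Q$, where $X\in\YY$ and $Q$ consists of $N$ reduced points. This set is irreducible.

\begin{lemma}\label{lem:truncate}
Assume that $C(J)\in\YY$, where $J\neq0$ defines $Y\subset\PP^{n-1}$, and that $J_{\geq s}=(I_Y)_{\geq s}$. Then, for every finite set $Q$ disjoint from $C_s(Y)$,
\[
C_s(Y)\sqcup Q\ \in\ \YY+(\dim J_{<s}+|Q|).
\]
\end{lemma}

\begin{proof}
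Regard $R'$ as the coordinate ring of the chart $x_0=1$. There is a set $\Gamma$ of $\dim J_{<s}$ points of this chart, outside $C(J)$, such that the evaluation $J_{<s}\to\kk^\Gamma$ is bijective. For $h\in J_e$ with $e\geq s$, choose $h_i\in J_i$ such that $h-\sum_{i<s}h_i$ vanishes on $\Gamma$. Then
\[
h-\sum_{i<s}(tx_0)^{e-i}h_i
\]
vanishes on $C(J)\sqcup t\Gamma$, for every $t\neq0$. So the flat limit of $C(J)\sqcup t\Gamma$ at $t=0$ is contained in $C_s(Y)$. The two schemes have the same Hilbert polynomial, hence they are equal. Finally, $Q$ is disjoint from $t\Gamma$ for general $t$.
\end{proof}

\subsection{Sections of Borel points}
Assume $d\geq1$, and let $\HH'$ be the Hilbert scheme of $\PP^{n-1}$ of type $(a_d,\dots,a_1)$. For a Borel point $B\in\HH$, the section $\sigma B=B\cap\PP^{n-1}$ is a Borel point of $\HH'$. We have $B=C(I)$ for a monomial ideal $I\subset R'$ with saturation $I_{\sigma B}$. Thus $B$ contains the Borel scheme $C(\sigma B)$ with finite colength. A Borel flag whose type ends in $0$ is the cone over a Borel flag, and conversely. Therefore
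\begin{equation}\label{eq:section}
B\in\FF_j\iff\sigma B\in\FF_{j-1}\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{lem:conelimit}
Let $B=C(I)$ be as above, and let $Y\in D(\sigma B)$.
\begin{enumerate}[label=(\roman*)]
\item There is an ideal $J\subset R'$ defining $Y$, with the Hilbert function of $I$, such that $C(J)\in D(B)$.
\item If $Y$ is Borel, there is a Borel point $B'\in D(B)$ with $\sigma B'=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a suitable discrete valuation ring, $Y$ is the limit of $g\delta(\sigma B)$, where $g\in\mathrm{GL}_n$ and the distraction $\delta$ of $R'$ are defined over the fraction field. Let $J$ be the limit of $g\delta(I)$, taken degree by degree. Then $J$ defines $Y$. Both $g$ and $\delta$ extend to $R$, and $JR$ is the limit of $g\delta(I_B)$. This proves (i).

For (ii), the set of $X\in D(B)$ that contain $C(Y)$ is closed and Borel-stable, and it is non-empty by (i). Let $B'$ be a Borel point of this set. Then $\sigma B'\supseteq Y$, and both schemes belong to $\HH'$.
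\end{proof}

\subsection{Lifting of chains}
Put $r=a_1+\dots+a_d$, and assume for the rest of this section that
\begin{equation}\label{eq:positive}
a_0\geq r^n.
\end{equation}
Every $Y\in\HH'$ has an $r$-regular ideal. So the spaces $(I_Y)_e$ form a vector bundle for each $e\geq r$, and the schemes $C_r(Y)$ form a flat family over $\HH'$. To find its Hilbert polynomial, take $Y$ to be the lex-point. Then $C(Y)$ has type $(a_d,\dots,a_1,0)$, and its colength in $C_r(Y)$ is $\dim(I_Y)_{<r}\leq\dim R'_{<r}\leq r^n$. By \eqref{eq:positive}, the Hilbert polynomial of the family is $p(z)-q$ for an integer $q\geq0$.

For a subset $T\subseteq\HH'$ we define
\[
\Theta(T)=\{C_r(Y)\sqcup Q\mid Y\in T,\ Q\text{ a set of $q$ reduced points outside }C_r(Y)\}\subseteq\HH.
\]
If $T$ is irreducible, then so is $\Theta(T)$.

\begin{definition}
A \emph{$(u,v)$-chain} from a Borel point $B$ to a point $Y$ is a sequence $B=Y_0,Y_1,\dots,Y_{u+v}=Y$ with the following properties. For $1\leq s\leq u$, the point $Y_s$ is Borel and belongs to $D(Y_{s-1})$. For $s>u$, the points $Y_{s-1}$ and $Y_s$ lie on a common component.
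\end{definition}

In either case two consecutive points lie on a common component. The first $u$ steps are special, and we give up one of them each time we raise the dimension.

\begin{proposition}\label{prop:lift}
Assume \eqref{eq:positive}, and let $B\in\HH$ be Borel. If there is a $(u,v)$-chain from $\sigma B$ to $Y$ with $u\geq1$, then there is a $(u-1,v+1)$-chain from $B$ to every point of $\Theta(Y)$.
\end{proposition}

\begin{proof}
Let $Y_0,\dots,Y_{u+v}$ be the given chain. By Lemma \ref{lem:conelimit}(ii), there are Borel points $B=X_0,X_1,\dots,X_{u-1}$ with $X_s\in D(X_{s-1})$ and $\sigma X_s=Y_s$. For $s\geq u$, let $X_s$ be any point of $\Theta(Y_s)$. If $s>u$ and $T$ is a component through $Y_{s-1}$ and $Y_s$, then the irreducible set $\Theta(T)$ contains $X_{s-1}$ and $X_s$.

It remains to join $X_{u-1}$ and $X_u$. Let $C=C(Y_{u-1})$, and let $N$ be its colength in $X_{u-1}$. We claim that both points lie in the irreducible set $D(C)+N$.

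For $t\neq0$, the scheme $\delta_t(X_{u-1})$ is reduced and contains $\delta_t(C)$ with colength $N$. So it is the union of $\delta_t(C)$ and $N$ isolated points. Letting $t$ tend to $0$ gives $X_{u-1}\in D(C)+N$.

Next, apply Lemma \ref{lem:conelimit}(i) to $C$ and $Y_u\in D(Y_{u-1})$. We get an ideal $J\subseteq I_{Y_u}$, with the Hilbert function of $I_{Y_{u-1}}$, such that $C(J)\in D(C)$. The ideals $I_{Y_{u-1}}$ and $I_{Y_u}$ have the same dimension in every degree $\geq r$, so $J_{\geq r}=(I_{Y_u})_{\geq r}$. By Lemma \ref{lem:truncate}, $X_u\in D(C)+N'$ for some $N'$. Comparing Hilbert polynomials gives $N'=N$.
\end{proof}

\section{The radius of a Hilbert scheme}\label{sec:radius}

Recall that $\eps$ is the largest distance of a component of $\HH$ from $L$. By Theorem \ref{th:distance} and the triangle inequality,
\begin{equation}\label{eq:trivial}
\lceil\eps/2\rceil\leq\rad(\HH)\leq\eps\leq d+1,\qquad \eps\leq\diam(\HH).
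\end{equation}

\subsection{Positive Hilbert polynomials}

\begin{definition}
For $0\leq g\leq d$, we say that $\HH$ is \emph{$g$-positive} if $a_i\geq(a_{i+1}+\dots+a_d)^{n-i}$ for all $0\leq i<g$.
\end{definition}

If $g\geq1$, this means that \eqref{eq:positive} holds and that $\HH'$ is $(g-1)$-positive.

\begin{theorem}\label{th:radius}
Let $\HH$ be $g$-positive.
\begin{enumerate}[label=(\roman*)]
\item If $2g<\eps$, then $\rad(\HH)\leq\eps-g$.
\item If $2g\leq\eps$, then $\diam(\HH)\leq2(\eps-g)+1$.
\end{enumerate}
In particular, if $\HH$ is $\lfloor\eps/2\rfloor$-positive, for instance if it is $\lceil d/2\rceil$-positive, then
\[
\lceil\eps/2\rceil\leq\rad(\HH)\leq\lfloor\eps/2\rfloor+1\qquad\text{and}\qquad\eps\leq\diam(\HH)\leq\eps+1.
\]
\end{theorem}

\begin{proof}
Let $\HH^{(g)}$ be the Hilbert scheme of $\PP^{n-g}$ of type $(a_d,\dots,a_g)$, and let $L^{(g)}$ be its lex-component. By positivity we can apply $\Theta$ successively $g$ times. This takes an irreducible subset $T\subseteq\HH^{(g)}$ to an irreducible subset $\Theta^g(T)\subseteq\HH$.

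Let $Z$ be any component of $\HH$. By Theorem \ref{th:distance}, it contains a Borel point $B\in\FF_\eps$. By \eqref{eq:section}, we have $\sigma^gB\in\FF_{\eps-g}$.

For (i), fix a component $Z_0\supseteq\Theta^g(L^{(g)})$. Lemma \ref{lem:descent} gives an $(\eps-g-1,0)$-chain from $\sigma^gB$ to a Borel point $Y\in\FF_1$. By the same lemma, $D(Y)$ contains the lex-point, so $Y\in L^{(g)}$. Since $\eps-g-1\geq g$, we can apply Proposition \ref{prop:lift} $g$ times. We obtain a chain with $\eps-g-1$ steps from $B$ to a point of $Z_0$. Hence $\dist(Z,Z_0)\leq\eps-g$, and $Z_0$ does not depend on $Z$.

For (ii), let $Y$ be the lex-point of $\HH^{(g)}$, and fix $X\in\Theta^g(Y)$. There is an $(\eps-g,0)$-chain from $\sigma^gB$ to $Y$. It lifts to a chain with $\eps-g$ steps from $B$ to $X$. Joining two such chains at $X$ gives the bound.

For the last statement we may assume $\eps\geq1$. The bounds on the radius follow from \eqref{eq:trivial} and from (i) with $g=\lfloor(\eps-1)/2\rfloor$. If $\eps$ is odd, then $\diam(\HH)\leq2\,\rad(\HH)=\eps+1$. If $\eps$ is even, apply (ii) with $g=\eps/2$.
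\end{proof}

\begin{corollary}\label{cor:exact}
Assume that $\HH$ is $d$-positive and that $\Hilb{\PP^{n-d}}{a_d}$ is reducible. Then $\eps=d+1$. If $d$ is even, then
\[
\rad(\HH)=\frac d2+1.
\]
If $d$ is odd, then $\rad(\HH)$ is $(d+1)/2$ or $(d+3)/2$.
\end{corollary}

\begin{proof}
Let $\Gamma\subset\PP^{n-d}$ be a non-smoothable scheme of length $a_d$. A scheme $Y\in\Theta^d(\Gamma)$ agrees with the $d$-fold cone over $\Gamma$ outside a set of dimension $<d$. So its general section of codimension $d$ is projectively equivalent to $\Gamma$. Now apply Corollary \ref{cor:far}(ii) and Theorem \ref{th:radius}.
\end{proof}

\begin{example}\label{ex:exact}
The scheme $\Hilb{\PP^{n-d}}{a_d}$ is reducible if $n-d\geq3$ and $a_d$ is large \cite{Iar}. In characteristic different from $2$ and $3$, one can take $n-d=4$ and $a_d=8$ \cite{CEVV}. Choose $a_{d-1},\dots,a_0$ successively so that $\HH$ is $d$-positive. For $d=2\rho-2$ we get infinitely many Hilbert schemes of radius exactly $\rho$, for any $\rho\geq1$. If $\rho\geq2$, the lex-component is not a centre of their incidence graph.
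\end{example}

\subsection{A bound for all Hilbert polynomials}
On the basis of experiments, Skjelnes and Smith suggested that $a_0$ governs the size of the incidence graph \cite{SS}. We confirm this for the radius.

Let $h_{\lex}$ be the Hilbert function of the lex-point. By Macaulay's theorem, $h_Y\geq h_{\lex}$ for all $Y\in\HH$ (see \cite[Section 6]{BCOS}). Put
\[
\mu(Y)=\sum_{e\geq0}\bigl(h_Y(e)-h_{\lex}(e)\bigr).
\]

\begin{lemma}\label{lem:mu}
Let $B\in\HH$ be Borel.
\begin{enumerate}[label=(\roman*)]
\item If $d\geq1$ and $\mu'=\mu(\sigma B)$, then $a_0\geq\mu'$ and $\mu(B)\geq\mu'(\mu'+3)/2$.
\item If $\mu(B)=0$, then $B$ is the lex-point.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=C(I)$, $I'=I_{\sigma B}$ and $r=a_1+\dots+a_d$. For $d=0$, put $I'=R'$ and $r=0$. Then
\[
h_B(e)=\dim(R'/I')_{\leq e}+\dim(I'/I)_{\leq e}.
\]
For the lex-point, $I'/I$ has basis $u,ux_1,\dots,ux_1^{a_0-1}$, where $u=x_{d+1}^{a_d}\cdots x_2^{a_1}$ has degree $r$.

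For (i), regularity shows that all points of $\HH'$ have the same Hilbert function in degrees $\geq r-1$. So, for $e\geq r-2$,
\begin{equation}\label{eq:difference}
h_B(e)-h_{\lex}(e)=\mu'+\dim(I'/I)_{\leq e}-\min\{a_0,\max\{0,e-r+1\}\}.
\end{equation}
Taking $e$ large gives $a_0\geq\mu'$. The right hand side is at least $\mu'$ for $e=r-2$, and at least $\mu'-k$ for $e=r-1+k$ with $k\geq0$. Summing gives the second inequality.

For (ii), part (i) and induction show that $I'$ is the lex-ideal. Hence $I'/I$ has dimension one in the degrees $r,\dots,r+a_0-1$ and vanishes in all other degrees. We may assume $a_0\geq1$. A minimal generator of $I'$ of degree $r$ other than $u$ has the form $ux_m/x_i$, where $m>i$ and $x_i$ has exponent one in $u$. If $u$ were in the Borel-fixed ideal $I$, all these generators would be in $I$ too. So $u\notin I$, and $u$ generates $I'/I$. In the same way, $ux_1\notin I$ if $a_0\geq2$. Thus $ux_m\in I$ for all $m\geq2$, and $B$ is the lex-point.
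\end{proof}

Define $c_1=1$ and $c_{k+1}=c_k(c_k+3)/2$. The sequence begins $1,2,5,20,230$.

\begin{theorem}\label{th:loglog}
If $\eps\geq2$, then $a_0\geq c_{\eps-1}$. Consequently, every Hilbert scheme with $a_0\geq2$ satisfies
\[
\rad(\HH)\leq\eps\leq4+\log_2\log_2a_0.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:distance}, there is a Borel point $B\notin\FF_{\eps-1}$. By \eqref{eq:section}, $\sigma^{\eps-1}B$ is not the lex-point. Lemma \ref{lem:mu} gives $\mu(\sigma^{\eps-k}B)\geq c_k$ for $1\leq k\leq\eps-1$, and then $a_0\geq c_{\eps-1}$. The second statement follows because $c_k\geq2\cdot2^{2^{k-3}}$ for $k\geq3$.
\end{proof}

\begin{corollary}\label{cor:range}
If $d\geq2$ and $\rad(\HH)=d+1$, then $c_d\leq a_0<(a_1+\dots+a_d)^n$.
\end{corollary}

\begin{proof}
Here $\eps=d+1\geq3$. Apply Theorem \ref{th:loglog}, and Theorem \ref{th:radius}(i) with $g=1$.
\end{proof}

\section{Intersection patterns in Hilbert schemes of curves}\label{sec:murphy}

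In this section $\kk$ has characteristic zero. Truncated cones will make the prescribed components meet. To keep the others apart we use two closed conditions on their hyperplane sections. Cones over algebras with few deformations were used in \cite{Ram26} to construct two components with no common neighbour, and our curves contain cones of a similar kind.

\begin{definition}
A finite scheme $\Gamma\subset\PP^{n-1}$ is \emph{$\lambda$-thin} if $h_\Gamma(e)\leq\lambda(e+1)$ for all $e\geq0$. It is \emph{$w$-short} if every element of $H^0(\mathcal O_\Gamma)$ satisfies a monic polynomial of degree $w$ over $\kk$.
\end{definition}

Both conditions are closed in the Hilbert scheme and pass to subschemes. The union of a $w$-short and a $w'$-short scheme is $(w+w')$-short.

\begin{lemma}\label{lem:short}
If $\Gamma$ is $w$-short, then its length is $h_\Gamma(w-1)$. If it is also $\lambda$-thin, then its length is at most $\lambda w$.
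\end{lemma}

\begin{proof}
Work in an affine chart containing $\Gamma$. The $w$-th power of any linear form agrees on $\Gamma$ with a polynomial of degree $<w$. These powers span the forms of degree $w$. By induction on the degree, every polynomial agrees on $\Gamma$ with one of degree $<w$.
\end{proof}

We need a case of a theorem of Shafarevich \cite{Sha}. For $m\geq6$, the local algebras with Hilbert function $(1,m,3)$ are dense in an irreducible component of the variety of commutative algebras of length $m+4$. So for every $\lambda\geq10$ we can fix a local algebra $A_\lambda$ of length $\lambda$ such that $A_\lambda$ and all its small deformations are local with $\mathfrak m^3=0$. In particular, they are $3$-short.

\begin{theorem}\label{th:murphy}
Let $\Delta$ be a finite simplicial complex with vertex set $V$. There are a Hilbert scheme $\Hilb{\PP^n}{p(z)}$ with $\deg p(z)=1$ and distinct irreducible components $Z_v$, for $v\in V$, such that for every non-empty $S\subseteq V$
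\[
\bigcap_{v\in S}Z_v\neq\emptyset\iff S\in\Delta.
\]
\end{theorem}

\begin{proof}
We may assume $|V|\geq2$. Enlarge $\Delta$ by attaching to each vertex a new edge with a new endpoint. The intersection pattern then forces the components of the original vertices to be distinct. So we need not check distinctness.

\smallskip
\emph{Step 1: the components.}
Let $S_1,\dots,S_m$ be the non-faces of $\Delta$. Each has at least two elements. List the $P$ pairs $(i,v)$ with $v\in S_i$ so that $i$ is non-decreasing, and put $\kappa=14P$. Assign to the pairs, in this order, the numbers $\lambda_{i,v}=\kappa^P,\kappa^{P-1},\dots,\kappa$. Put
\[
\lambda_i=\max_{v\in S_i}\lambda_{i,v},\qquad\ell_i=\kappa^{P+i},\qquad M_{i,v}=\ell_i/\lambda_{i,v},\qquad n=\kappa^P.
\]
For each $i$ we consider two kinds of subschemes of $\PP^{n-1}$ of length $\ell_i$, which we call \emph{$i$-blocks}.
\begin{itemize}
\item A \emph{free} $i$-block is a disjoint union of $\lambda_i$ sets, each made of $\ell_i/\lambda_i$ distinct collinear points. These sets are its \emph{pieces}. Each piece is $1$-thin.
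\item For $v\in S_i$, let $\lambda=\lambda_{i,v}$. A \emph{rigid} $(i,v)$-block is a projective translate of $\operatorname{Spec}(A_\lambda)\times E\subset\mathbb A^{\lambda-4}\times\mathbb A^1$, where $E$ is a fixed set of $M_{i,v}$ points. It counts as a single piece. It is $\lambda$-thin, and all its small deformations are $3M_{i,v}$-short.
\end{itemize}
For $v\in V$, let $T_v$ be the irreducible family of the following disjoint unions. For each $i$ we take $|S_i|-1$ of the $i$-blocks. One of them is a rigid $(i,v)$-block if $v\in S_i$, and all the others are free.

Given a member of $T_v$, take a cone over each piece, with general vertices outside $\PP^{n-1}$. These cones are disjoint. Let $\YY_v$ be the closure of the resulting irreducible family of curves. Their degree is $a=\sum_i(|S_i|-1)\ell_i$, which does not depend on $v$. Let $p(z)=az+b$, with $b$ large. For the appropriate $N_v$ we have $\YY_v+N_v\subseteq\Hilb{\PP^n}{p(z)}$, and we choose a component $Z_v\supseteq\YY_v+N_v$.

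\smallskip
\emph{Step 2: faces.}
A torus degenerates $A_\lambda$ to a monomial algebra $A_\lambda^0$, which by distraction is a limit of $\lambda$ reduced points. The product of these points with $E$ is a free $i$-block, because $\ell_i/\lambda_i$ divides $M_{i,v}$. Hence $\Gamma^0_{i,v}=\operatorname{Spec}(A^0_\lambda)\times E$ is both a limit of rigid $(i,v)$-blocks and a limit of free $i$-blocks.

Let $S\in\Delta$. Then $|S\cap S_i|\leq|S_i|-1$ for every $i$. For each $i$, take a translate of $\Gamma^0_{i,v}$ for every $v\in S\cap S_i$, and add free $i$-blocks to reach a total of $|S_i|-1$. Choose all these schemes disjoint, and let $\Gamma$ be their union. Then $\Gamma$ lies in the closure of $T_v$ for every $v\in S$.

For a curve $X$ in the family defining $\YY_v$, let $J_X$ be the image of $I_X$ in $R'=R/(x_0)$. Rescaling $x_0$ preserves the family and degenerates $X$ to $C(J_X)$. Now let $X\cap\PP^{n-1}$ specialise to $\Gamma$, and take the limit of $J_X$ degree by degree. We find an ideal $J$ defining $\Gamma$ with $C(J)\in\YY_v$.

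Choose $s$ so large that Lemma \ref{lem:truncate} applies for every $v\in S$. If $b$ is large, there is a set $Q$ such that $C_s(\Gamma)\sqcup Q$ has Hilbert polynomial $p(z)$. This scheme lies on $Z_v$ for all $v\in S$. There are finitely many faces, so a single $b$ works for all of them.

\smallskip
\emph{Step 3: hyperplane sections.}
Let $v\in S_i$, and let $Y\in Z_v$ be such that $x_0$ is a non-zerodivisor on $\mathcal O_Y$. We claim that $\Gamma=Y\cap\PP^{n-1}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It contains a subscheme $\Gamma_v$ of length $\ell_i$ that is $\lambda_{i,v}$-thin and $3M_{i,v}$-short.
\item For all $e\geq0$, we have $h_\Gamma(e)\leq\sum_{k\leq i}(|S_k|-1)\ell_k+(e+1)\sum_{k>i}(|S_k|-1)\lambda_k$.
\end{enumerate}
These are closed conditions on $\Gamma$, and $Y\mapsto\Gamma$ is a morphism on an open subset of the irreducible set $Z_v$. So it is enough to check them near one of the disjoint unions of cones and points from Step 1.

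\'Etale locally at such a point, the universal family is a disjoint union of deformations of the cones and of the points. A cone over a finite scheme is an arithmetically Cohen-Macaulay curve. Its small deformations are therefore arithmetically Cohen-Macaulay with the same Hilbert function. So their hyperplane sections are small deformations of the corresponding piece, with the same Hilbert function as that piece. This gives (a). It also gives (b), because Hilbert functions are subadditive on unions.

\smallskip
\emph{Step 4: non-faces.}
Suppose that $Y\in\bigcap_{v\in S_i}Z_v$. This intersection is $G$-stable, so we may assume that $x_0$ is a non-zerodivisor on $\mathcal O_Y$. Let $U\subseteq\Gamma$ be the union of the schemes $\Gamma_v$, for $v\in S_i$.

Add these schemes one at a time, in the order of the list. The numbers $M_{i,v}$ grow by a factor $\kappa$ at each step. So the union of the schemes preceding $\Gamma_v$ is $(6M_{i,v}/\kappa)$-short. By Lemma \ref{lem:short}, it meets $\Gamma_v$ in a scheme of length at most $6\ell_i/\kappa$. Hence
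\[
\operatorname{length}(U)\geq|S_i|\ell_i-6P\ell_i/\kappa.
\]
On the other hand, $U$ is $w$-short for $w=6\max_vM_{i,v}$. We have $\ell_k\leq\ell_i/\kappa$ for $k<i$, and $w\lambda_k\leq6\ell_i/\kappa$ for $k>i$. By Lemma \ref{lem:short} and (b),
\[
\operatorname{length}(U)=h_U(w-1)\leq h_\Gamma(w-1)\leq(|S_i|-1)\ell_i+7P\ell_i/\kappa.
\]
The two inequalities give $\kappa\leq13P$, a contradiction.
\end{proof}

\begin{example}
Take $\Delta$ to be the boundary of a simplex. For every $k\geq2$ we obtain $k$ components of a Hilbert scheme of curves with no common point, although any $k-1$ of them have one. Taking $\Delta$ of dimension at most one shows that every finite graph is an induced subgraph of the incidence graph of a Hilbert scheme of curves.
\end{example}

\section{Radius and lex-point over Clements-Lindstr\"om rings}\label{sec:CL}

Let $X\subset\PP^n$ be defined by a Clements-Lindstr\"om ideal
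\[
\tilde I=(x_n^{d_n},\dots,x_{k+1}^{d_{k+1}}),\qquad 2\leq d_n\leq\dots\leq d_{k+1}<\infty,\quad 0\leq k<n.
\]
Every non-empty $\Hilb{X}{p(z)}$ has a lex-point, whose saturated ideal in $R$ is quasi-stable \cite[Section 6]{BCOS}. We first show that Reeves' bound has no analogue here. Recall that the Hilbert schemes of points of $X$ are connected \cite{Fog}.

\begin{proposition}
Let $n\geq2$, $N=2^{n-1}$ and $\tilde I=(x_n^2,\dots,x_2^2,x_1^N)$. Then
\[
2\,\rad\bigl(\Hilb{X}{N}\bigr)+1\ \geq\ \frac{n-1}{\log_2n}.
\]
\end{proposition}

\begin{proof}
Set $x_0=1$. For $Y\subseteq X$, let $m(Y)$ be the least $m$ such that $x_1^m$ vanishes on $Y$. Let $\gamma(Y)$ be the length of $Y\cap V(x_2,\dots,x_n)$. Since $(x_2,\dots,x_n)^n\subseteq\tilde I$, we have $\gamma(Y)\leq m(Y)\leq n\gamma(Y)$.

Under specialisation, $m$ can only decrease and $\gamma$ can only increase. So if $Y$ and $Y'$ lie on a component with general point $Y''$, then
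\[
m(Y')\leq m(Y'')\leq n\gamma(Y'')\leq n\gamma(Y)\leq n\,m(Y).
\]
The scheme $X\cap V(x_1)$ has $m=1$, and the lex-point $X\cap V(x_2,\dots,x_n)$ has $m=N$. Both have length $N$. If $\rho$ is the radius, they are joined by a chain of at most $2\rho+1$ components. Hence $N\leq n^{2\rho+1}$.
\end{proof}

\begin{proposition}
Let $Y$ be the lex-point of $\Hilb{X}{p(z)}$. If $Y\neq\emptyset$ and $Y\neq X$, then $\Hilb{X}{p(z)}$ is singular at $Y$.
\end{proposition}

\begin{proof}
We first find an index $i>k$ and a minimal generator of $I_Y$ in which the exponent of $x_i$ lies strictly between $0$ and $d_i$. If there were none, then $I_Y$ would contain a term $u\neq1$ in $x_1,\dots,x_k$. The lex property would give $x_nx_0^{\deg u-1}\in I_Y$. Since $x_0$ is a non-zerodivisor modulo $I_Y$, the variable $x_n$ would be a minimal generator, a contradiction.

Let $T$ be the torus that rescales the variables other than $x_0$ and $x_i$, and let $\tau$ run over the terms in those variables. A $T$-fixed point has ideal $\bigoplus_\tau\tau J_\tau$, where $J_\tau\subseteq\kk[x_0,x_i]$ is a homogeneous ideal containing $x_i^{d_i}$. Near $Y$ the variable $x_0$ remains a non-zerodivisor, so each $J_\tau$ is generated by a power of $x_i$. The Hilbert scheme has only finitely many monomial points. Hence $Y$ is an isolated $T$-fixed point.

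If $Y$ were a smooth point, the fixed scheme would be smooth at $Y$ \cite{Ive}. So there would be no non-zero $T$-invariant tangent vector at $Y$. We construct one.

Write $I_Y=\bigoplus_\tau\tau\cdot(x_i^{b(\tau)})$. Over $\kk[t]/(t^2)$, put $h_b=x_i^b+tx_0x_i^{b-1}$ for $0<b<d_i$, and $h_b=x_i^b$ for $b\in\{0,d_i\}$. The ideal $(h_b)$ contains $tx_i^b$ and $x_i^{b+1}$, so it contains $h_{b'}$ for all $b'\geq b$. Therefore $\bigoplus_\tau\tau\cdot(h_{b(\tau)})$ is a $T$-invariant ideal containing $\tilde I$. It defines a flat deformation of $Y$, because each $h_b$ is monic in $x_i$. The deformation is non-trivial, because $0<b(\tau)<d_i$ for some $\tau$.
\end{proof}

\end{document}
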